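# Gapless topological Fulde-Ferrell superfluidity with Majorana edge modes protected against two-dimensional disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-dimensional spin-orbit coupled Fermi gas in a tilted Zeeman field has been predicted numerically to form a Fulde-Ferrell superfluid that is both gapless and topological. Here we prove, within the same mean-field theory, that this phase exists at weak coupling, and we give its boundaries in closed form. We obtain its Chern number and Majorana edge velocities exactly, for arbitrary spin-orbit anisotropy. We then prove that the edge modes withstand disorder that breaks translation symmetry along the edge, although the bulk has a Fermi surface. Below a fixed disorder amplitude, their lifetime grows at least exponentially with the smoothness length of the disorder, for every realization and every length of the edge.

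---

Pairing at finite momentum, proposed by Fulde and Ferrell (FF) [1], arises naturally when spin-orbit coupling (SOC) is combined with an in-plane Zeeman field [2,3]. A single pair momentum cannot suit all parts of the Fermi surface, so pockets of zero-energy quasiparticles may remain in the paired state [3,4]. Such pockets have been observed on a proximitized topological insulator [5].

SOC and an out-of-plane field instead produce topological superfluids with Majorana edge modes [6,7], and these are compatible with FF pairing [8]. Cao *et al.* found numerically that a two-dimensional (2D) FF superfluid can have pockets and a unit Chern number at once [9]. The edge modes of this "tnFF" phase run in the same direction on opposite walls, as in certain *p*-wave models [10]. Its phase stiffness was studied further in Ref. [11].

The disorder test of Ref. [9] used a potential that varies only across the strip. Such a potential conserves the momentum along the edge, so it cannot scatter a Majorana mode into a pocket. Generic disorder can, and a metallic bulk may then destroy the edge states [12,13]. Simulations of other models indicate that smooth disorder is less harmful, because it transfers little momentum [14]. We know of no corresponding nonperturbative bound for a superfluid with pockets.

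In this Letter, we establish the tnFF phase analytically and extend its protection to fully 2D disorder. Our main result is a lifetime bound that holds to all orders in the disorder. All proofs are given in the Supplementary Materials below.

We use the model of Ref. [9], with $\hbar=2m=1$. The single-particle Hamiltonian is
$$h(\mathbf p)=p^2-\mu+(\lambda_xp_x+\delta)\sigma_x+\lambda_yp_y\sigma_y+\Omega_R\sigma_z ,$$
and the contact attraction is specified by the binding energy $E_b$. For the order parameter $\Delta e^{iQx}$ we gauge away the phase and use the basis $(\psi_\uparrow,\psi_\downarrow,\psi_\downarrow^\dagger,-\psi_\uparrow^\dagger)$. The Bogoliubov Hamiltonian becomes
$$H(\mathbf k)=(k^2-\bar\mu+\mathbf g\cdot\boldsymbol\sigma)\tau_z+\mathbf b\cdot\boldsymbol\sigma+Qk_x+\Delta\tau_x\equiv\begin{pmatrix}h_+&\Delta\\ \Delta&-h_-\end{pmatrix},\tag{1}$$
where
$$\mathbf g=(\lambda_xk_x,\lambda_yk_y,0),\quad \mathbf b=(\bar\delta,0,\Omega_R),\quad \bar\delta=\delta+\tfrac12\lambda_xQ,\quad \bar\mu=\mu-\tfrac14Q^2 .$$
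The particle-hole operation $\Xi$ is $\sigma_y\tau_y$ times complex conjugation. At zero temperature, the thermodynamic potential per area, measured from the normal state, is
$$\mathcal E(\Delta,Q)=\int_{\mathbf k}\left[\frac{\Delta^2}{2k^2+E_b}-\frac{\mathrm{Tr}|H|-\mathrm{Tr}|h_+|-\mathrm{Tr}|h_-|}{4}\right],\tag{2}$$
with $\int_{\mathbf k}=\int d^2k/(2\pi)^2$. A state is *gapless* if $H(\mathbf k)$ has a zero eigenvalue for some $\mathbf k$. It is *topological* if the two lowest bands have a nonzero total Chern number.

The phase diagram can be found in closed form when the chemical potential lies near the Dirac point of the Rashba spectrum.

**Theorem 1.** *Let $\lambda_x=\lambda_y=\lambda>0$ and $\Delta_0=\lambda\sqrt{2E_b}$. Let $E_b\to0$ at fixed $\lambda$, $\mu/\Delta_0$, $\delta/\Delta_0$ and $\Omega_R/\Delta_0\neq0$. Then $\mathcal E$ attains its global minimum, and every minimizer satisfies*
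$$\Delta=\Delta_0+o(\Delta_0),\qquad \lambda Q=2\delta+o(\Delta_0).\tag{3}$$
*For small $E_b$, and off the boundaries of the following regions, the minimizer is*
$$\begin{aligned}\text{gapless}&\iff 2|\delta|>\Delta_0\ \text{ and }\ |\Omega_R|<|\mu|,\\ \text{topological}&\iff 4\delta^2+\Omega_R^2>\mu^2+\Delta_0^2 .\end{aligned}\tag{4}$$

All four superfluid phases of Ref. [9] appear. The tnFF phase occupies the window
$$\mu^2+\Delta_0^2-4\delta^2<\Omega_R^2<\mu^2 .\tag{5}$$
Its threshold field $\Delta_0/2$ vanishes as $\sqrt{E_b}$, so the phase persists to arbitrarily weak in-plane fields.

The mechanism is that of the helical state [3]. The outer Fermi circle supplies the condensation energy, of order $\Delta_0^2$, and selects $Q$. This choice doubles the field on the inner Dirac cone to $\bar\delta=2\delta$. Pockets open there and change the energy only at order $\Delta_0^3$.

To define a Chern number in a gapless state, the bands must not touch anywhere. The touching at $\mathbf k=0$ is known [8]. The next result excludes all others, at any coupling strength.

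**Theorem 2.** *Let $\Delta>0$ and $\lambda_x\lambda_y\Omega_R\ne0$, with $\mu,\delta,Q$ arbitrary. The four bands of Eq. (1) are nondegenerate at every $\mathbf k\neq0$. The Chern number is $0$ for $b^2<\bar\mu^2+\Delta^2$ and $\pm1$ for $b^2>\bar\mu^2+\Delta^2$.*

We next place a hard wall at $y=0$ and keep $\Delta$ uniform. Let $H_k$ be the half-line Hamiltonian at $k_x=k$. For $\delta=Q=0$, its zero mode was found by counting decaying solutions [7]. We obtain its velocity exactly, for all fields.

**Theorem 3.** *In the topological case of Theorem 2, zero is a simple isolated eigenvalue of $H_{k=0}$. The edge branch $\varepsilon(k)$ through it has slope*
$$v_\pm=Q+\frac{\lambda_x\bar\delta}{b}\,\zeta\mp\mathrm{sgn}(\lambda_y)\frac{\lambda_x\Omega_R\Delta}{b^2}\tag{6}$$
*for a fluid occupying $\pm y>0$. Here*
$$\zeta=\frac{|\lambda_y|\Delta\bar\mu-w(b^2-\Delta^2)}{b\,[\,w(w^2+\bar\mu+\lambda_y^2)-|\lambda_y|\Delta\,]},\tag{7}$$
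*and $w$ is the unique positive root of $(w^2+\bar\mu)^2+(\Delta-|\lambda_y|w)^2=b^2$.*

In the limit of Theorem 1, put $S=\sqrt{b^2-\mu^2}$. Then $\lambda w\simeq\Delta_0+S$ and $\zeta\simeq\Delta_0\mu/(bS)$, so
$$v_\pm\to\frac{\lambda\Delta_0}{b^2}\left(\frac{2\delta\mu}{S}\mp\Omega_R\right),\qquad v_+v_-\to\frac{\lambda^2\Delta_0^2\,(\mu^2-\Omega_R^2)}{b^2S^2}.\tag{8}$$
In this limit, therefore, the two Majorana modes co-propagate precisely when the bulk is gapless. This explains the observation of Ref. [9]. The coincidence is not automatic: at the magnetic boundary of a Fu-Kane superconductor, co-propagation can begin while the bulk is still gapped [15].

We now come to disorder. Take a wall whose velocity $v$ is nonzero. By Eq. (6) this holds for at least one of the two walls, and by Eq. (8) it holds for both in the window (5).

Let $k_*$ be the smallest positive $k$ at which $H_k$ has zero in its spectrum. It is the near edge of the pocket, unless an edge branch reaches zero first. By Theorem 3 and analytic perturbation theory [16], $k_*>0$. Choose a small $k_1>0$ such that $\varepsilon'(k)/v\ge1/2$ for $|k|\le k_1$, and any $k_2\in(k_1,k_*)$. By continuity there is a $G>0$ with the following property:

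**(B)** In the interval $(-G,G)$, the operator $H_k$ has no spectrum for $k_1\le|k|\le k_2$, and at most the simple eigenvalue $\varepsilon(k)$ for $|k|<k_1$.

A barrier in momentum space, of width $K=k_2-k_1$ and height $G$, thus separates the edge mode from the pockets. Let $\mathcal H_0$ be the clean 2D Hamiltonian with the wall. Let $P$ project on its edge states with $|k|<k_1$ and $|\varepsilon(k)|<G$.

The disorder is any Hermitian matrix function $V(x,y)$ with $\Xi V\Xi^{-1}=-V$. It may contain potential, Zeeman and pairing terms, may fill the whole sample, and may be arbitrarily rough in $y$. We assume that it is analytic in $x$ for $|\mathrm{Im}\,x|<a$, which defines the smoothness length $a$. Let $V_0$ and $V_a$ be the suprema of $\|V\|$ for real $x$ and in this strip, and put $\mathcal H=\mathcal H_0+V$.

**Theorem 4.** *(a) Close the edge into a ring of any length $L$, so that $k\in2\pi\mathbb Z/L$. If $V_a<G$, there is a normalized state $\phi=\Xi\phi$ with*
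$$\|(1-P)\phi\|\le\frac{V_0}{G},\qquad \|\mathcal H\phi\|\le\frac{\sqrt2\,G^2}{G-V_a}\,e^{-aK}.\tag{9}$$

*(b) Let $V_a\le G/4$, on a ring or an infinite edge. Every normalized edge packet $\phi=P\phi$ with $\|\mathcal H_0\phi\|\le E_0$ obeys*
$$r(t)\equiv\|(1-P)e^{-i\mathcal Ht}\phi\|\le\frac{5E_0+6V_0}{G}+6G|t|\,e^{-aK}.\tag{10}$$
*Its mean velocity along the wall satisfies $\langle\hat v\rangle_t/v\ge\frac12-Cr(t)$, where $C$ depends only on the clean system and the chosen barrier.*

Part (a) provides a Majorana operator $\hat\gamma$ at the edge, with $\hat\gamma^2=1$ and
$$\tfrac12\{\hat\gamma(t),\hat\gamma\}=\langle\phi|\cos\mathcal Ht|\phi\rangle\ge1-\tfrac12t^2\|\mathcal H\phi\|^2 .$$
It is conserved for times of order $e^{aK}/G$, however the pockets are occupied. Part (b) shows that, for small $E_0/G$ and $V_0/G$, a packet stays on the edge and moves ballistically over the same time scale.

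The allowed amplitude does not shrink as $a$ or $L$ grows. Disorder that depends only on $y$ is the case $a=\infty$, for which Eq. (9) gives an exact zero mode.

Optical disorder is a natural application, since a finite aperture restricts its wavevectors to $|q_x|\le\kappa$. A bounded function of this kind satisfies $V_a\le V_0e^{\kappa a}$ [17]. For $V_0<G/4$ we choose $e^{\kappa a}=G/4V_0$, and the leakage term in Eq. (10) becomes
$$6G|t|\,(4V_0/G)^{K/\kappa}.\tag{11}$$

Some smoothness is necessary. For a wavevector $q$ that connects the Majorana mode to a pocket, we construct an admissible perturbation whose golden-rule decay rate is a nonzero multiple of $V_a^2e^{-2aq}$. At that order, the lifetime is finite and grows only exponentially with $a$. This converse is a leading-order calculation, and we do not determine the optimal exponent.

In summary, we have proved that the tnFF phase minimizes the FF thermodynamic potential in an explicit window, solved for its Majorana modes, and shown that they survive smooth 2D disorder for exponentially long times. These results are within mean-field theory. As in Ref. [9], the minimization is over plane waves and the walls are parallel to the pair momentum. The response of the order parameter to the wall and the disorder is not computed self-consistently. The proof of Eqs. (9) and (10) uses only property (B) and particle-hole symmetry, so it also applies to solid-state superconductors with such a barrier.

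## Supplementary Materials

### Bulk bands and Chern number

An eigenvector $(u_1,u_2)$ of Eq. (1) with energy $E$ has $u_2=-(h_+-E)u_1/\Delta$ and
$$[\Delta^2+(h_-+E)(h_+-E)]u_1=0 .$$
If $E$ is degenerate, this $2\times2$ matrix vanishes, so $h_+$ and $h_-$ commute. That requires $\mathbf g\times\mathbf b=0$. Since $\mathbf g$ lies in the plane and $\lambda_x\lambda_y\Omega_R\neq0$, it forces $\mathbf k=0$. There the energies are $\pm b\pm R$ with $R=\sqrt{\bar\mu^2+\Delta^2}$, and the middle bands touch only at $b=R$.

The projector on the two lower bands tends to $(1-\tau_z)/2$ at large $k$. The Chern number is therefore an integer that can change only at $b=R$. The scalar $Qk_x$ does not affect it.

For $b<R$ we can scale first $\mathbf b$ and then $\mathbf g$ to zero without closing the middle gap. The resulting matrix is real, so the Chern number is zero. Near $b=R$ and $\mathbf k=0$, projection on the two crossing states gives a scalar plus
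$$(b-R)\rho_z+\frac{\Delta}{R}\left(\frac{\lambda_x\Omega_R}{b}k_x\rho_x+\lambda_yk_y\rho_y\right),$$
with Pauli matrices $\rho_i$. This is a single nondegenerate Dirac cone whose mass changes sign, so the Chern number jumps by $\pm1$. This proves Theorem 2.

We also need a determinant. Drop the scalar $Qk_x$ and put $\xi=k^2-\bar\mu$. Then $\det H=\det(h_+h_-+\Delta^2)$, with
$$h_+h_-=\xi^2+g^2-b^2+2(\xi\mathbf g-i\,\mathbf g\times\mathbf b)\cdot\boldsymbol\sigma .$$
Hence
$$\det[H(\mathbf k)-Qk_x]=(\xi^2+\Delta^2-g^2-b^2)^2+4\Delta^2g^2-4(\mathbf g\cdot\mathbf b)^2.\tag{S1}$$

### Weak-coupling phase diagram

Here $c$ and $C$ denote positive constants independent of $E_b$. Let $e_1(\mathbf p)\ge e_2(\mathbf p)$ be the bands of $h(\mathbf p)$, and let $\mathbf Q=Q\hat{\mathbf x}$. The eigenvalues of $h_+$ are $e_i=e_i(\mathbf Q/2+\mathbf k)$, and those of $h_-$ are $e_j'=e_j(\mathbf Q/2-\mathbf k)$. Call the eigenvectors $|i\rangle$ and $|j'\rangle$. Put $E_i=(e_i^2+\Delta^2)^{1/2}$, and define $E_j'$ likewise.

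Shifting the integration variable in Eq. (2) produces no surface term, because the shifted terms decay as $k^{-2}$. We obtain the exact decomposition
$$\mathcal E=\mathcal L(\Delta)+\frac14\int_{\mathbf k}D(\mathbf k),\qquad D=\sum_i(E_i+E_i')-\mathrm{Tr}|H|,\tag{S2}$$
$$\mathcal L(\Delta)=\int_{\mathbf p}\left[\frac{\Delta^2}{2p^2+E_b}-\frac12\sum_i\Big(\sqrt{e_i(\mathbf p)^2+\Delta^2}-|e_i(\mathbf p)|\Big)\right].$$

The diagonal blocks of $H^2$ are $h_\pm^2+\Delta^2$, and its off-diagonal block is $\Delta(h_+-h_-)$. Using
$$|x|-|y|=\int_{-\infty}^\infty\frac{d\omega}{2\pi}\ln\frac{\omega^2+x^2}{\omega^2+y^2},$$
we find
$$D=-\int\frac{d\omega}{2\pi}\ln\det(1-TT^\dagger),\qquad T_{ij}=\frac{\Delta\,(e_i-e_j')\langle i|j'\rangle}{\sqrt{(\omega^2+E_i^2)(\omega^2+E_j'^2)}} .$$
Positivity of $H^2$ gives $\|T\|\le1$. Therefore
$$D\ge D_2\equiv\sum_{ij}\frac{\Delta^2(e_i-e_j')^2|\langle i|j'\rangle|^2}{2E_iE_j'(E_i+E_j')}\ge0 .\tag{S3}$$
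If $\|T\|^2\le1/2$ for all $\omega$, then also $D\le2D_2$, and $H(\mathbf k)$ is invertible.

*The amplitude.* The function $\mathcal L$ is convex in $\Delta^2$. Let $\Delta/\Delta_0$ lie in a compact subset of $(0,\infty)$. At $\mu=\delta=\Omega_R=0$, the radial integrals up to a large cutoff $\Lambda$ are
$$\int\frac{p\,dp}{E_1}=\ln\frac\Lambda\lambda+o(1),\qquad \int\frac{p\,dp}{E_2}=\ln\frac{4\lambda^3\Lambda}{\Delta^2}+o(1).$$
It follows that
$$\frac{\partial\mathcal L}{\partial\Delta^2}=\frac1{8\pi}\ln\frac{\Delta^2}{\Delta_0^2}+o(1).\tag{S4}$$

Values of $\mu,\delta,\Omega_R$ of order $\Delta_0$ change this by $o(1)$. In the annulus $\mathcal A=\{|p-\lambda|<\lambda/4\}$, use $e_2$ as the radial variable. The Jacobian and the endpoints change by $O(\Delta_0)$, so the integral changes by $O(\Delta_0|\ln\Delta_0|)$. Outside $\mathcal A$ dominated convergence applies, since $1/E_i\le C/p$ near the origin and the change is $O(\Delta_0/p^4)$ at infinity.

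By convexity and Eq. (S4), any $\Delta$ with $\mathcal L(\Delta)\le\min\mathcal L+o(\Delta_0^2)$ satisfies $\Delta/\Delta_0\to1$.

*A trial state.* For $\mathbf k\in\mathcal A$ and small $Q$, Taylor expansion gives
$$e_2-e_2'=\frac{k_x}{k}\big[\lambda Q-2\delta+2Q(k-\lambda)\big]+O(Q^2+\Delta_0^2).\tag{S5}$$
Put $\varrho=|\lambda Q-2\delta|$, and suppose that $\varrho=o(\Delta_0)$ and $\Delta/\Delta_0\to1$. Then $\|h_+-h_-\|\le C\Delta_0(1+k)$, which bounds every product $(e_i-e'_j)\langle i|j'\rangle$. Fix a large constant $M$ and consider three regions.

1. In $\mathcal A$, let $d=|k-\lambda|+\Delta_0$. We have $E_2,E_2'\ge cd$ and $E_1,E_1'\ge c$, while $|e_2-e_2'|\le\varrho+C\Delta_0d$. Thus $\|T\|=o(1)$. If $\varrho=0$, then $D\le C\Delta_0^4/d$.
2. Outside $\mathcal A$, for $k\ge M\Delta_0$, all $E_i$ and $E_j'$ exceed $ck(1+k)$. Thus $\|T\|\le C/M^2$ and $D\le C\Delta_0^4/k^3$.
3. For $k<M\Delta_0$, all entries of $H$ are $O(\Delta_0)$, so $D\le C\Delta_0$.

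Take $Q=2\delta/\lambda$ and let $\Delta$ minimize $\mathcal L$. Integrating the three bounds gives $\mathcal E=\min\mathcal L+O(\Delta_0^3)$. By Eq. (S2), every state of equal or lower energy has $\Delta/\Delta_0\to1$ and $\int_{\mathbf k}D=O(\Delta_0^3)$.

*The pair momentum.* Suppose that a sequence of such states had $\varrho\ge c\Delta_0$. Pass to a subsequence on which $Q$ has a finite or infinite limit. Consider the shell of points $\mathbf p=\mathbf Q/2+\mathbf k\in\mathcal A$ with $|e_2(\mathbf p)|\le\Delta_0$. Its area is of order $\Delta_0$.

On a fixed fraction of this shell, $|e_2-e_j'|\ge c\Delta_0$ for both $j$. Indeed, if $Q\to0$, then $e_1'\ge c$, and Eq. (S5) gives $|e_2-e_2'|=\varrho|k_x|/k+O(\varrho^2)$. If the limit of $Q$ is nonzero, the map $\mathbf p\mapsto\mathbf Q-\mathbf p$ sends at most finitely many points of the circle $p=\lambda$ to that circle or to the origin. Both mismatches then stay away from zero on most of the shell.

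On this fraction of the shell, Eq. (S3) and $\sum_j|\langle2|j'\rangle|^2=1$ give $D\ge c\Delta_0$. Hence $\int_{\mathbf k}D\ge c\Delta_0^2$, a contradiction. This proves Eq. (3). It also shows that the states at or below the trial energy form a bounded set, so the continuous function $\mathcal E$ attains its minimum.

*The spectrum.* At a minimizer, $\bar\delta=2\delta+o(\Delta_0)$ and $\bar\mu=\mu+o(\Delta_0)$. Theorem 2 then gives the second line of Eq. (4).

In regions 1 and 2, $H$ is invertible. In region 3, the terms $k^2$ and $Qk_x$ are $O(\Delta_0^2)$. Define
$$\beta=4\delta^2-\Delta_0^2,\qquad \mathcal M=\beta+\Omega_R^2-\mu^2,$$
and note that $\mathcal M\ne0$ off the topological boundary. Equation (S1) gives, uniformly in region 3,
$$\det H=(\mathcal M+g^2)^2-4\beta g^2+16\delta^2g_y^2+o(\Delta_0^4).$$
The leading term is strictly positive if $\beta<0$. It is also strictly positive if $\mathcal M>\beta\ge0$, because $(\mathcal M+g^2)^2\ge4\mathcal Mg^2$.

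If $\beta>0$ and $\mathcal M<\beta$, take $g_y=0$ and $g^2=2\beta-\mathcal M$. The leading term is then $4\beta(\mathcal M-\beta)<0$. Since $\det H>0$ at large $k$, the determinant has zeros. Finally, $\mathcal M<\beta$ means $|\Omega_R|<|\mu|$. This completes the proof of Theorem 1.

### Majorana mode at a hard wall

On the line $k_x=0$ we have $\mathbf g\cdot\mathbf b=0$, so Eq. (S1) is strictly positive when $b\ne R$. Zero therefore lies outside the essential spectrum of $H_{k=0}$.

The matrix $\Sigma=\sigma_y\tau_y$ anticommutes with $H_{k=0}$, so we may seek zero modes with $\Sigma=s=\pm1$. In each sector the operators
$$X=\frac{\Omega_R\sigma_x-\bar\delta\sigma_z}{b}\,\tau_z,\qquad \sigma_y,\qquad Z=\frac{\mathbf b\cdot\boldsymbol\sigma}{b}\,\tau_z$$
act as the three Pauli matrices. With $J=i\sigma_y$, the equation $\tau_zH_{k=0}\varphi=0$ on $y>0$ is the real system
$$[-\partial_y^2-\bar\mu+bZ+(s\Delta-\lambda_y\partial_y)J]\varphi=0 .$$
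For $\varphi(0)=0$ and $\varphi'(0)=\mathbf c$, its Laplace transform is
$$\hat\varphi(z)=\frac{(A+bZ+BJ)\,\mathbf c}{F(z)},\qquad A=z^2+\bar\mu,\quad B=s\Delta-\lambda_yz,\quad F=A^2+B^2-b^2.\tag{S6}$$

Take $s=\mathrm{sgn}\,\lambda_y$. Since $F(0)<0$, there is a root $w>0$, and
$$F=(z-w)(z^3+wz^2+a_1z+a_0),$$
$$a_1=w^2+2\bar\mu+\lambda_y^2,\qquad a_0=wa_1-2|\lambda_y|\Delta=-F(0)/w>0 .$$
The inequalities $w>0$ and $wa_1>a_0>0$ are the Routh-Hurwitz conditions, so all roots of the cubic have negative real part. Hence $\varphi$ decays exactly when $(A+bZ+BJ)\mathbf c=0$ at $z=w$. This matrix has rank one, which gives one solution.

For the opposite $s$, $F(z)$ becomes $F(-z)$ and has three roots with positive real part. The quadratic numerator of Eq. (S6) cannot cancel all three unless $\mathbf c=0$. The zero mode is therefore unique.

Cancelling the factor $z-w$ gives
$$\varphi=f'\,\mathbf c+f\,(w-\lambda_yJ)\mathbf c ,$$
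where $f'''+wf''+a_1f'+a_0f=0$, with $f(0)=f'(0)=0$ and $f''(0)=1$. We have $\int ff'=0$. Multiplying the equation for $f$ by $f$ and integrating gives $w\int f'^2=a_0\int f^2$.

Identify real two-vectors with complex numbers. Then $J$ acts as $-i$ and $Z$ acts as conjugation, and $\langle Z\rangle+i\langle X\rangle=\int\varphi^2/\int|\varphi|^2$. For $|\mathbf c|=1$, the condition at $z=w$ reads $\mathbf c^2=-(A+iB)/b$. With $A$ and $B$ evaluated at $w$, we get
$$\langle Z\rangle+i\langle X\rangle=-\frac{A+iB}{b}\,\frac{a_0+w(w+i\lambda_y)^2}{a_0+w(w^2+\lambda_y^2)} .$$
Put $N=wA-\lambda_yB$. The denominator of the last fraction is $2N$, and its numerator is $2N+2i\lambda_yw(w+i\lambda_y)$. Also $(A+iB)(w+i\lambda_y)=N+i(\lambda_y\bar\mu+s\Delta w)$. Therefore
$$\langle X\rangle=-\frac{s\Delta}{b},\qquad \langle Z\rangle=\frac{\lambda_yw(\lambda_y\bar\mu+s\Delta w)-AN}{bN}=\zeta ,$$
where the last equality uses $F(w)=0$.

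The velocity operator is $\hat v=\partial_kH_k=Q+\lambda_x\sigma_x\tau_z+2k\tau_z$, and $\sigma_x\tau_z=(\bar\delta Z+\Omega_RX)/b$. Its expectation value at $k=0$ is $v_+$. The reflection $y\to-y$ reverses $\lambda_y$ and gives $v_-$. This proves Theorem 3.

### Protection against two-dimensional disorder

We combine the Combes-Thomas method [18], applied in momentum space, with the standard series solution of Sylvester's equation [19].

*Comparison Hamiltonians.* Let $f_k(E)=G\,\mathrm{sgn}E-E$ for $|E|<G$, and $f_k(E)=0$ otherwise. At $E=0$ use the sign of $k$, taken positive at $k=0$. The operator $W$ with fibers $f_k(H_k)$ has norm at most $G$, and $\mathcal H_0+W$ has no spectrum in $(-G,G)$.

By (B), $W=W_{\rm in}+W_{\rm out}$, with the two parts supported in $|k|<k_1$ and $|k|>k_2$. Define
$$\mathcal H_e=\mathcal H+W_{\rm out},\qquad \mathcal H_b=\mathcal H_e+W_{\rm in}.$$
In $\mathcal H_e$ the pockets are removed and particle-hole symmetry is kept. In $\mathcal H_b$ the edge mode is removed as well.

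The operator $\mathcal H_0+W_{\rm out}$ commutes with $P$, and its modulus is at least $G$ on the range of $1-P$. Thus, for any $\psi$ in its domain,
$$G\|(1-P)\psi\|\le\|\mathcal H_e\psi\|+V_0\|\psi\|.\tag{S7}$$

*Tunneling through the barrier.* Let $\hat k=-i\partial_x$. For real $\theta$,
$$e^{i\theta\hat k}\,\mathcal H_b^{-n}\,e^{-i\theta\hat k}=[\mathcal H_0+W+V(x+\theta,y)]^{-n}.$$
By the Neumann series, the right side is analytic for $|\mathrm{Im}\,\theta|<a$, with norm at most $(G-V_a)^{-n}$.

Let $\chi_{\rm in}$ and $\chi_{\rm out}$ project on $|k|<k_1$ and $|k|>k_2$. Continue $\theta\to-ia$ for the part $k>k_2$, and $\theta\to ia$ for the part $k<-k_2$. In each case the exponential weights contribute at most $e^{-ak_2}e^{ak_1}$. The two parts are orthogonal, so
$$\|\chi_{\rm out}\mathcal H_b^{-n}\chi_{\rm in}\|\le\sqrt2\,e^{-aK}(G-V_a)^{-n}.\tag{S8}$$

Let $\Pi$ be the spectral projector of $\mathcal H_e$ on $[-E,E]$, where $0\le E<G-V_a$. Iterating the identity $\mathcal H_b\Pi=W_{\rm in}\Pi+\Pi(\mathcal H_e\Pi)$ gives the norm-convergent series
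$$\Pi=\sum_{n\ge0}\mathcal H_b^{-n-1}W_{\rm in}\Pi\,(\mathcal H_e\Pi)^n .$$
Multiplying by $W_{\rm out}$ and using Eq. (S8), we obtain
$$\|W_{\rm out}\Pi\|\le\eta(E)\equiv\frac{\sqrt2\,G^2e^{-aK}}{G-V_a-E}.\tag{S9}$$

*Part (a).* On a ring, $W_{\rm in}$ has finite rank. For $0\le u\le1$, the operator $\mathcal H_0+W_{\rm out}+uV$ therefore differs from an invertible one by a finite-rank term, and its spectrum near zero is discrete. By particle-hole symmetry, eigenvalues reach or leave zero in pairs. The parity of the dimension of its kernel is thus independent of $u$.

At $u=0$ the kernel consists of the mode at $k=0$ and possibly pairs at $\pm k$, so its dimension is odd. Hence $\mathcal H_e$ has a zero mode $\phi$. Since $\Xi^2=1$ and $\Xi$ preserves the kernel, we may choose $\Xi\phi=\phi$. Now $\mathcal H\phi=-W_{\rm out}\phi$, and Eqs. (S7) and (S9) with $E=0$ give Eq. (9).

*Part (b).* Choose $E=G/2$, so that $\eta\le6Ge^{-aK}$. Since $W_{\rm out}\phi=0$, we have $\|\mathcal H_e\phi\|\le E_0+V_0$, and hence $\|(1-\Pi)\phi\|\le2(E_0+V_0)/G$.

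Apply Duhamel's formula and Eq. (S9) to $\Pi\phi$, and unitarity to $(1-\Pi)\phi$. This gives
$$\|(e^{-i\mathcal Ht}-e^{-i\mathcal H_et})\phi\|\le\eta|t|+4(E_0+V_0)/G .$$
Equation (S7) gives $\|(1-P)e^{-i\mathcal H_et}\phi\|\le(E_0+2V_0)/G$. Adding the two bounds yields Eq. (10).

For the velocity, put $\psi=e^{-i\mathcal Ht}\phi$. Then $\|\mathcal H_0\psi\|\le G+2V_0$ and $\|\mathcal H_0P\psi\|\le G$. The first-order operator $\hat v$ is bounded relative to $\mathcal H_0$, so $\|\hat v\psi\|$ and $\|\hat vP\psi\|$ are bounded uniformly in time. Therefore
$$|\langle\psi|\hat v|\psi\rangle-\langle P\psi|\hat v|P\psi\rangle|\le r(t)\big(\|\hat v\psi\|+\|\hat vP\psi\|\big)\le Cr(t).$$
Finally, $P\hat vP=\varepsilon'(\hat k)P$, so $\langle P\psi|\hat v|P\psi\rangle/v\ge(1-r^2)/2$. This proves Theorem 4.

### Decay into the pockets at leading order

Let $H_q$, with $q>0$, have a zero-energy scattering state $\chi(y)$ with nonzero normal velocity. Assume $|Q|\neq|\lambda_x|$, as holds in Theorem 1.

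Use a basis in which $\Xi$ is complex conjugation, so that the zero mode $\varphi$ is real. For any complex antisymmetric matrix $\Gamma$ of norm one and any real $u(y)$ with $|u|\le1$, the perturbation
$$V=\tfrac12V_ae^{-aq}\,u(y)\,(\Gamma e^{iqx}+\Gamma^\dagger e^{-iqx})$$
is particle-hole symmetric and is bounded by $V_a$ in the strip. Its golden-rule rate into the channel $\chi$ is a positive multiple of
$$V_a^2e^{-2aq}\left|\int u\,\chi^\dagger\Gamma\varphi\,dy\right|^2 .$$

If the integral vanished for all $u$ and $\Gamma$, then $\chi(y)$ would be parallel to $\varphi(y)$ almost everywhere, and so $\Sigma\chi=s\chi$. The component of $H_q\chi=0$ with $\Sigma=s$ would read $q(Q+\lambda_x\sigma_x\tau_z)\chi=0$. This is impossible for $|Q|\ne|\lambda_x|$. Some choice of $u$ and $\Gamma$, independent of $a$, therefore gives a nonzero rate.
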